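\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Om}{\Omega}
\newcommand{\OO}{\overline{\Omega}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Short proofs for $L^p$-viscosity solutions of bilateral obstacle
problems with unbounded ingredients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Short proofs are given of the theorems of Koike and Tateyama on bilateral
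obstacle problems with unbounded ingredients. Global equi-continuity follows
from one application of the weak Harnack inequality, and existence from one
passage to the limit. The H\"older estimate on the gradient follows from one
iteration, which is the same on and off the coincidence set and allows the
obstacles to touch. An example shows that one hypothesis in the original
statement of the gradient estimate has to be corrected.
\end{abstract}

\section{Introduction}

We study $L^p$-viscosity solutions of
\begin{equation}\label{eq:1}
\min\{\max\{F(x,Du,D^2u)-f,\ u-\psi\},\ u-\vp\}=0\quad\mbox{in }\Om,
\end{equation}
where $\Om\subset\R^n$ is a bounded domain and $\vp\le\psi$ are continuous.
The operator $F$ is uniformly elliptic and measurable in $x$. Both $f$ and
the coefficient of the first order term may be unbounded.

For operators in divergence form, the pointwise regularity of solutions with
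two obstacles was studied in \cite{DMV,KZ}. Duque \cite{D} proved interior
$C^\alpha$ and $C^{1,\alpha}$ estimates for operators $F(D^2u)$ and separated
obstacles. Koike and Tateyama \cite{KT} treated \eqref{eq:1}, and obtained
global equi-continuity, existence for the Dirichlet problem, and an interior
H\"older estimate on $Du$. For the parabolic problem we refer to \cite{T},
and for recent second derivative estimates with regular data to \cite{DT}.

The purpose of this paper is to simplify the proofs of these three results.
We use nothing from \cite{KT}, and the results that we quote all concern
equations without obstacles.

For equi-continuity, \cite{KT} truncates $u$ at two levels fixed by the
obstacles. The weak Harnack inequality is applied twice in the interior and
twice at the boundary, and the two estimates then have to be joined. We
truncate at one level fixed by $u$. If $u$ oscillates much more than the
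data, this level stays away from both obstacles. The argument works in a ball
with any center, so there is nothing to join.

For existence, \cite{KT} mollifies the operator and the obstacles, penalizes,
and takes two successive limits. We use that a penalized solution $u_k$
solves the obstacle problem with obstacles $\min\{\vp,u_k\}$ and
$\max\{\psi,u_k\}$. Then one limit suffices, and the operator need not be
mollified.

For the gradient, \cite{KT} proves an estimate off the coincidence set, by an
induction that also carries a H\"older seminorm and uses auxiliary Dirichlet
problems. A second estimate on the coincidence set comes from the local
maximum principle, and the two are combined by a case distinction. We replace
these steps by one lemma and one induction. Under blow-up each obstacle
becomes affine or disappears. If the limit of the solutions touches a limit
obstacle, it is affine. If not, it solves an equation with constant
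coefficients. In both cases it is $C^{1,\hat\beta}$. The assumption
$\inf(\psi-\vp)>0$ of \cite{KT} is not needed.

One point of the statement in \cite{KT} requires correction. There the
oscillation of $F$ in $x$ is assumed small only at points far from the
coincidence set, whereas the gradient estimate is asserted also near that
set. Read literally, this is false (Example \ref{ex}). We prove a pointwise
theorem which contains the corrected statement; see Remark \ref{rem:KT}.

Several of the ideas are borrowed. Choosing the level from the oscillation of
$u$ is De Giorgi's method, which is familiar for obstacle problems in
divergence form. Truncation between the obstacles is used in \cite{D,KT}, and
the extension by a constant across $\p\Om$ in \cite{GT,KS,KT}. The remark on
penalized solutions is familiar from reflected backward stochastic
differential equations. The iteration is Caffarelli's \cite{Caf}; see
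\cite{S,N} for lower order terms. Compactness arguments at contact points
appear in the parabolic part of \cite{D}, together with the strong maximum
principle, and in \cite{SV}. Our contribution is to arrange these ideas so
that the separate estimates are no longer required.

Section 2 contains the hypotheses, the quoted results and the three theorems.
They are proved in Sections 3, 4 and 5, respectively.

\section{Preliminaries and main results}

We write $B_r(x)$ for open balls, $B_r=B_r(0)$, $a\vee b=\max\{a,b\}$,
$a\wedge b=\min\{a,b\}$ and $a^+=a\vee0$. Fix $0<\lambda\le\Lambda$. For $X$
in the space $S^n$ of symmetric matrices, put
\[
\cP^+(X)=\max\{-\Tr(AX)\mid\lambda I\le A\le\Lambda I\},\qquad
\cP^-(X)=-\cP^+(-X).
\]
Let $p_0\in[n/2,n)$ be Escauriaza's exponent \cite{Es}. The following
hypotheses are in force throughout:
\begin{equation}\label{A1}
\begin{gathered}
p_0<p<\infty,\quad q\ge p,\quad q>n,\quad f\in L^p(\Om),\quad
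0\le\mu\in L^q(\Om),\\
\vp,\psi\in C(\Om),\quad\vp\le\psi,
\end{gathered}
\end{equation}
and $F:\Om\times\R^n\times S^n\to\R$ is measurable with
\begin{equation}\label{A2}
\begin{gathered}
F(x,0,O)=0,\\
\cP^-(X-Y)-\mu(x)|\xi-\zeta|\le F(x,\xi,X)-F(x,\zeta,Y)
\le\cP^+(X-Y)+\mu(x)|\xi-\zeta|.
\end{gathered}
\end{equation}
We abbreviate
\[
F[u]=F(x,Du,D^2u),\qquad \cL^\pm[u]=\cP^\pm(D^2u)\pm\mu|Du|,\qquad
\alpha_0=2-\frac{n}{p\wedge n}.
\]
Thus $\cL^-\le F\le\cL^+$. A modulus is a continuous nondecreasing function
on $[0,\infty)$ that vanishes at $0$.

\begin{dfn}[\cite{CCKS}]
A continuous function $u$ is an $L^p$-viscosity subsolution of
$H(x,u,Du,D^2u)=0$ if
\[
\mathop{\rm ess\,lim\,inf}_{x\to x_0}H(x,u(x),D\eta(x),D^2\eta(x))\le0
\]
whenever $\eta\in W^{2,p}_{loc}$ and $u-\eta$ has a local maximum at $x_0$.
For supersolutions one requires ${\rm ess\,lim\,sup}\ge0$ at local minima.
A solution has both properties.
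\end{dfn}

Differential inequalities for continuous functions are understood in this
sense.

\subsection{Basic properties}

If $\mu$ is bounded, a $W^{2,p}_{loc}$ function that satisfies $F[u]\le f$ or
$F[u]\ge f$ almost everywhere does so in the $L^p$-viscosity sense
\cite{CCKS}. In particular, constants solve $\cP^\pm(D^2u)=0$. We quote four
further results.

\begin{prop}[Weak Harnack inequality; {\cite[Section 4]{KS}}]\label{WH}
There are $\e_0,C>0$, depending only on $n,\lambda,\Lambda,p,q$ and a bound
for $\|\mu\|_{L^q(B_{2r})}$, such that if $r\le1$, $v\ge0$ and
$\cL^+[v]\ge-h$ in $B_{2r}$, then
\[
\Big(r^{-n}\int_{B_r}v^{\e_0}\,dx\Big)^{1/\e_0}
\le C\Big(\inf_{B_r}v+r^{\alpha_0}\|h\|_{L^p(B_{2r})}\Big).
\]
\end{prop}

\begin{prop}[Stability; {\cite[Proposition 9.4]{KS}}]\label{ST}
Let $F_k$ and $F$ satisfy \eqref{A2} in a ball $U$ with the same
$\mu\in L^q(U)$, and let $f_k,f\in L^p(U)$. Suppose that $F_k[u_k]\le f_k$,
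that $u_k\to u$ locally uniformly in $U$, and that
$F_k[\eta]-f_k\to F[\eta]-f$ in $L^p(B)$ for all balls $B\Subset U$ and all
$\eta\in W^{2,p}(B)$. Then $F[u]\le f$ in $U$. The same holds for
supersolutions.
\end{prop}

\begin{prop}[{\cite[Theorem 4.1]{CKLS}}]\label{EX}
Let $\Om$ satisfy a uniform exterior cone condition, let $\mu$ be bounded,
and let $g\in C(\p\Om)$. Let $c\in C(\OO\times\R)$ be nondecreasing and
uniformly Lipschitz in its second variable. Then $F[u]+c(x,u)=f$ has a
solution $u\in C(\OO)$ with $u=g$ on $\p\Om$.
\end{prop}

\begin{prop}[{\cite[Corollary 5.7]{CC}}]\label{C1}
There are $\hat\beta\in(0,1)$ and $K>0$, depending only on
$n,\lambda,\Lambda$, with the following property. If $G=G(X)$ satisfies
\eqref{A2}, $G(D^2u)=0$ in $B_{1/2}$ and $|u|\le1$, then $u$ is
differentiable at $0$, $|Du(0)|\le K$, and
\[
|u(x)-u(0)-\langle Du(0),x\rangle|\le K|x|^{1+\hat\beta}
\quad\mbox{in }B_{1/4}.
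\]
\end{prop}

We next put \eqref{eq:1} in its usual equivalent form.

\begin{prop}\label{EQ}
A function $u\in C(\Om)$ solves \eqref{eq:1} if and only if
$\vp\le u\le\psi$, $F[u]\le f$ in $\{u>\vp\}$, and $F[u]\ge f$ in
$\{u<\psi\}$.
\end{prop}

\begin{proof}
For a test function $\eta$, the left side $E$ of \eqref{eq:1} is the number
$A=F[\eta]-f$ truncated to the interval $[u-\psi,u-\vp]$. If $u>\psi$ near
$x_0$, the subsolution test therefore fails at a local maximum of
$u-j|x-x_0|^2$ close to $x_0$, which exists for large $j$. So solutions
satisfy $u\le\psi$, and likewise $u\ge\vp$.

Now let $\vp\le u\le\psi$. Where $u=\vp$, the subsolution test holds because
$E\le u-\vp$. Near any other point, $A\wedge c\le E\le A^+$ for some $c>0$,
so the tests for $E$ and $A$ are equivalent. Supersolutions are treated in
the same way.
\end{proof}

Our estimates use only the following consequence, in which $h=|f|$:
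\begin{equation}\label{S}
\vp\le u\le\psi,\qquad F[u]\le h\ \mbox{ in }\{u>\vp\},\qquad
F[u]\ge-h\ \mbox{ in }\{u<\psi\}.
\end{equation}
This system is preserved when $(u,\vp,\psi)$ is replaced by
$(-u,-\psi,-\vp)$ and $F$ by $-F(x,-\xi,-X)$. It is also preserved when an
affine function $\ell$ is subtracted from $u,\vp,\psi$ and $h$ is replaced by
$h+|D\ell|\mu$.

\subsection{Main results}

For the Dirichlet problem we assume
\begin{equation}\label{A3}
\vp,\psi\in C(\OO),\qquad g\in C(\p\Om),\qquad
\vp\le g\le\psi\ \mbox{ on }\p\Om,
\end{equation}
and that, for some $R_0,\Theta_0>0$,
\begin{equation}\label{A4}
|B_r(z)\setminus\Om|\ge\Theta_0r^n\quad\mbox{for }z\in\p\Om,\ 0<r<R_0.
\end{equation}
The first two theorems are Theorems 2.10 and 2.11 of \cite{KT}.

\begin{thm}\label{T1}
Assume \eqref{A3} and \eqref{A4}. There is a modulus $\omega_0$ such that
every solution $u\in C(\OO)$ of \eqref{eq:1} with $u=g$ on $\p\Om$ satisfies
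\[
|u(x)-u(y)|\le\omega_0(|x-y|)\quad\mbox{for }x,y\in\OO.
\]
If $\vp,\psi,g$ are of class $C^{\alpha_1}$ with $\alpha_1\in(0,1)$, one can
take $\omega_0(r)=Cr^{\alpha_2}$ for some
$\alpha_2\in(0,\alpha_0\wedge\alpha_1]$.
\end{thm}

\begin{thm}\label{T2}
Assume \eqref{A3} and a uniform exterior cone condition on $\Om$. Then
\eqref{eq:1} has a solution $u\in C(\OO)$ with $u=g$ on $\p\Om$.
\end{thm}

For the gradient estimate, put $\beta_0=1-n/p$ and
\begin{gather*}
\Om_\e=\{x\in\Om\mid\dist(x,\p\Om)>\e\},\qquad
N[u]=\{x\in\Om\mid\vp(x)<u(x)<\psi(x)\},\\
\theta(y,x)=\sup_{X\in S^n}\frac{|F(y,0,X)-F(x,0,X)|}{1+\|X\|}.
\end{gather*}

\begin{thm}\label{T3}
Let $p>n$ and $\vp,\psi\in C^{1,\beta_1}_{loc}(\Om)$ with $\beta_1\in(0,1)$.
Let $0<\beta\le\beta_0\wedge\beta_1$ and $\beta<\hat\beta$. There is
$\delta_0=\delta_0(n,\lambda,\Lambda,p,\beta)>0$, and for each $\e>0$ there
is $C>0$, with the following property. Let $u\in C(\Om)$ solve \eqref{eq:1},
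and let $\Gamma$ be the set of $y\in\Om_\e$ such that
\begin{equation}\label{A5}
\frac1r\|\theta(y,\cdot)\|_{L^n(B_r(y))}\le\delta_0
\quad\mbox{whenever }0<r<\e\mbox{ and }B_r(y)\subset N[u].
\end{equation}
Then $u$ is differentiable at every point of $\Gamma$, and
\[
|Du(x)-Du(y)|\le C|x-y|^\beta\quad\mbox{for }x,y\in\Gamma.
\]
In particular, if \eqref{A5} holds for all $y\in N[u]\cap\Om_\e$, the
estimate holds throughout $\Om_\e$.
\end{thm}

\begin{rem}\label{rem:KT}
The admissible $\beta$ include all the exponents of \cite[Theorem 2.12]{KT},
where $\hat\beta$ is to be understood as the exponent for equations
$G(D^2u)=0$. That theorem asserts the estimate in $\Om_\e$, but assumes
\eqref{A5} only on
\[
N_\e[u]=\{y\in\Om_\e\mid\dist(y,\Om\setminus N[u])>\e\}.
\]
Under this hypothesis, Theorem \ref{T3} gives the estimate on
$N_\e[u]\cup(\Om_\e\setminus N[u])$, because \eqref{A5} is empty at contact
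points. At the remaining points $u$ need not be differentiable, by Example
\ref{ex}. The proof in \cite{KT} applies the interior estimate at those
points too, and so needs the hypothesis there. The corrected theorem is the
last sentence of Theorem \ref{T3}.
\end{rem}

\section{Global equi-continuity estimates}

One lemma covers interior balls and balls that meet the boundary.

\begin{lem}\label{OSC}
Let $x\in\OO$ and $0<R\le1$. Let $u$ be bounded and satisfy \eqref{S} in
$\Om\cap B_R(x)$, and let $\sigma$ be a modulus of continuity of $\vp$ and
$\psi$ there. If $B_R(x)\not\subset\Om$, assume also \eqref{A4}, $R\le R_0$,
$u\in C(\OO)$, and that $\sigma$ is a modulus of continuity of $u|_{\p\Om}$.
Then $\omega(r):=\osc_{\Om\cap B_r(x)}u$ satisfies
\[
\omega(r)\le C\Big\{\Big(\frac rR\Big)^\alpha\omega(R)
+\sigma\big(2\sqrt{rR}\big)+(rR)^{\alpha_0/2}\|h\|_{L^p}\Big\}
\quad\mbox{for }0<r\le R.
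\]
Here $C,\alpha>0$ depend only on $n,\lambda,\Lambda,p,q$, a bound for
$\|\mu\|_{L^q}$ and, if $B_R(x)\not\subset\Om$, on $\Theta_0$.
\end{lem}

\begin{proof}
Take $x=0$. By the iteration lemma \cite[Lemma 8.23]{GT}, it is enough to
find $\gamma\in(0,1)$ such that
\begin{equation}\label{step}
\omega(r)\le\gamma\,\omega(6r)+4\sigma(12r)+Cr^{\alpha_0}\|h\|_{L^p}
\quad\mbox{for }6r\le R.
\end{equation}
Let $M$ and $m$ be the supremum and infimum of $u$ in $D=\Om\cap B_{6r}$, and
put $t=(M-m)/4$. We may assume $t>\sigma(12r)$, since otherwise \eqref{step}
is obvious. Replacing $u$ by $-u$ if necessary, we are in one of two cases:
\begin{itemize}
\item[(a)] $B_{2r}\subset\Om$, and $u\le M-2t$ on at least half of $B_r$.
We put $s=r$.
\item[(b)] There is $z\in\p\Om\cap B_{2r}$ with $u(z)\le M-2t$.
We put $s=3r$.
\end{itemize}
Extend $\mu$ and $h$ by zero outside $\Om$, and define on $B_{2s}$
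\[
v=(M-u)\wedge t\ \mbox{ in }\Om,\qquad v=t\ \mbox{ outside }\Om.
\]
This function is nonnegative. It is continuous, because in case (b) we have
$u\le u(z)+\sigma(12r)<M-t$ on $\p\Om\cap B_{6r}$.

Since $\vp\le u$, we have $\vp\le m+\sigma(12r)<M-t$ in $D$. Hence $u>\vp$ in
the open set $\{v<t\}$, and \eqref{S} gives $\cL^+[v]\ge-h$ there. At a point
where $v=t$, a test function touching $v$ from below also touches the
constant $t$ from below. Therefore $\cL^+[v]\ge-h$ in all of $B_{2s}$.

Now $v=t$ on half of $B_r$ in case (a), and on
$B_r(z)\setminus\Om\subset B_s$ in case (b). By Proposition \ref{WH} and
\eqref{A4}, there is $c\in(0,1)$ such that
\[
ct-Cr^{\alpha_0}\|h\|_{L^p}\le\inf_{B_s}v\le M-\sup_{\Om\cap B_r}u.
\]
Thus $\omega(r)\le(4-c)t+Cr^{\alpha_0}\|h\|_{L^p}$, which gives \eqref{step}
with $\gamma=1-c/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\sigma$ be a common modulus of $\vp,\psi,g$, and let $R=R_0\wedge1$.
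Note that $\osc_\Om u\le\max\psi-\min\vp$. Put $d=|x-y|$. We use Lemma
\ref{OSC} with $r=2d$ if $d<R/2$, and the bound on $\osc_\Om u$ otherwise.
This gives
\[
|u(x)-u(y)|\le C\big(d^\alpha+d^{\alpha_0/2}+\sigma(3\sqrt d)\big).
\]
For H\"older data, take
$\alpha_2=\alpha\wedge\frac{\alpha_0}2\wedge\frac{\alpha_1}2$.
\end{proof}

\section{Existence results}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\chi_k$ be the characteristic function of $\{\mu+|f|\le k\}$, and put
\[
F_k(x,\xi,X)=F(x,\chi_k(x)\xi,X),\qquad f_k=\chi_kf.
\]
Then $F_k$ satisfies \eqref{A2} with the coefficient
$\chi_k\mu\le\mu\wedge k$. Proposition \ref{EX} provides $u_k\in C(\OO)$
with
\begin{equation}\label{pen}
F_k[u_k]+k^2(u_k-\psi)^+-k^2(\vp-u_k)^+=f_k\ \mbox{ in }\Om,\qquad
u_k=g\ \mbox{ on }\p\Om.
\end{equation}

Given $\delta>0$, choose a polynomial $\eta$ with
$\psi\le\eta\le\psi+\delta$ on $\OO$. Suppose that $u_k-\eta$ has a positive
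maximum at $x_0$. Then $x_0\in\Om$, and $u_k>\psi\ge\vp$ near $x_0$. Testing
\eqref{pen} with $\eta$, we find $C_\eta$ independent of $k$ such that
\[
k^2(u_k-\eta)(x_0)\le k^2(u_k-\psi)(x_0)\le C_\eta k.
\]
Hence $u_k\le\psi+\delta+C_\eta/k$ in any case. This bound and its
counterpart for $\vp$ show that
\[
\vp_k:=\vp\wedge u_k\to\vp,\qquad\psi_k:=\psi\vee u_k\to\psi
\qquad\mbox{uniformly on }\OO.
\]
In particular, all $\vp_k$ and $\psi_k$ have a common bound and a common
modulus of continuity.

We have $\vp_k\le u_k\le\psi_k$, and the signs of the penalties give
\[
F_k[u_k]\le f_k\ \mbox{ in }\{u_k>\vp\}=\{u_k>\vp_k\},\qquad
F_k[u_k]\ge f_k\ \mbox{ in }\{u_k<\psi\}=\{u_k<\psi_k\}.
\]
So $u_k$ satisfies \eqref{S} with the data $F_k,|f|,\vp_k,\psi_k$. The cone
condition implies \eqref{A4}, and Lemma \ref{OSC} shows that $\{u_k\}$ is
equi-continuous. A subsequence converges uniformly to some $u\in C(\OO)$ with
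$\vp\le u\le\psi$ and $u=g$ on $\p\Om$.

For a ball $B\Subset\Om$ and $\eta\in W^{2,p}(B)$,
\[
|F_k[\eta]-f_k-F[\eta]+f|\le(1-\chi_k)(\mu|D\eta|+|f|)\to0
\quad\mbox{in }L^p(B).
\]
Here $\mu|D\eta|\in L^p(B)$ by the Sobolev embedding, as $q>n$ and $q\ge p$.
On each ball $U\Subset\{u>\vp\}$ we have $u_k>\vp$ for large $k$, so
$F[u]\le f$ in $U$ by Proposition \ref{ST}. Likewise $F[u]\ge f$ in
$\{u<\psi\}$. Proposition \ref{EQ} completes the proof.
\end{proof}

\section{Local H\"older continuity of derivatives}

In this section $p>n$, and we may take $q=p$ because $\Om$ is bounded. Fix
$\beta$ as in Theorem \ref{T3}. With $K$ from Proposition \ref{C1}, choose
$\rho\in(0,1/4)$ such that $K\rho^{\hat\beta-\beta}\le1/2$.

\subsection{Approximation by affine functions}

\begin{lem}\label{FLAT}
There is $\delta_0=\delta_0(n,\lambda,\Lambda,p,\beta)>0$ with the following
property. Let $u$ satisfy \eqref{S} in $B_1$, with $|u|\le1$,
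$\vp,\psi\in C^1(B_1)$ and
\[
\|\mu\|_{L^p(B_1)},\quad\|h\|_{L^p(B_1)},\quad\osc_{B_1}D\vp,\quad
\osc_{B_1}D\psi\ \le\ \delta_0.
\]
If $\vp<u<\psi$ throughout $B_{1/2}$, assume also
$\|\theta(0,\cdot)\|_{L^n(B_{1/2})}\le\delta_0$. Then there is an affine
function $\ell$ with $|D\ell|\le K$ and $|u-\ell|\le\rho^{1+\beta}$ in
$B_\rho$.
\end{lem}

\begin{proof}
Suppose that $u_k,F_k,\mu_k,h_k,\vp_k,\psi_k$ form a counterexample for
$\delta_0=2^{-k}$, $k\ge1$. All $F_k$ satisfy \eqref{A2} with the coefficient
$\mu=\sum_k\mu_k$, and $\|\mu\|_{L^p}\le1$. We pass to subsequences freely.
By \eqref{A2}, $F_k(0,0,\cdot)$ converges locally uniformly to some $G=G(X)$
satisfying \eqref{A2}.

The function $\vp_k\le1$ is within $2^{-k}$ of its tangent plane
$a_k+\langle b_k,x\rangle$ at $0$, so $a_k+|b_k|\le2$. If $a_k$ stays
bounded, then $\vp_k$ converges in $C^1(B_1)$ to an affine function
$\bar\vp$. If $a_k\to-\infty$, then $\vp_k(x)\le(1-|x|)a_k+3\to-\infty$
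locally uniformly, and we put $\bar\vp=-\infty$. In the same way, $\psi_k$
tends to $\bar\psi$, which is affine or $+\infty$.

On a ball compactly contained in $B_1$, an obstacle tending to $\pm\infty$
may be replaced in \eqref{S} by the constant $\pm2$ for large $k$. So Lemma
\ref{OSC} applies on such a ball with $\sigma(r)=Cr$, uniformly in large $k$.
Hence $u_k\to u$ locally uniformly in $B_1$, with $|u|\le1$ and
$\bar\vp\le u\le\bar\psi$. We claim that
\begin{equation}\label{limit}
G(D^2u)=0\quad\mbox{in }B_{1/2}.
\end{equation}

\underline{Case 1: $u$ touches $\bar\vp$ or $\bar\psi$ in $B_1$.}
By symmetry, let it touch $\bar\vp$, which is then affine. We show that
$u\equiv\bar\vp$, which gives \eqref{limit}. If $\bar\psi-\bar\vp$ vanishes
at a point of $B_1$, then it is affine and nonnegative, hence identically
zero, and we are done. Otherwise, each $x_0$ with $u(x_0)=\bar\vp(x_0)$ is
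the center of a ball $B_{2r}(x_0)\Subset B_1$ in which $u_k<\psi_k$ for large
$k$. In that ball,
\[
v_k:=u_k-\bar\vp+\sup_{B_{2r}(x_0)}|u_k-u|\ge0,\qquad
\cL^+[v_k]\ge-h_k-|D\bar\vp|\mu_k.
\]
Since $v_k(x_0)\to0$, Proposition \ref{WH} gives $u=\bar\vp$ in $B_r(x_0)$.
Thus $\{u=\bar\vp\}$ is open, closed and nonempty in $B_1$.

\underline{Case 2: $\bar\vp<u<\bar\psi$ in $B_1$.}
For large $k$ we have $\vp_k<u_k<\psi_k$ in $B_{1/2}$. So
$-h_k\le F_k[u_k]\le h_k$ there, and $\theta_k(0,\cdot)\to0$ in
$L^n(B_{1/2})$. For a ball $B\Subset B_{1/2}$ and $\eta\in W^{2,p}(B)$,
\[
|F_k[\eta]-G(D^2\eta)|\le\mu_k|D\eta|+\theta_k(0,\cdot)(1+\|D^2\eta\|)
+|F_k(0,0,D^2\eta)-G(D^2\eta)|.
\]
The first term tends to $0$ in $L^p(B)$ because $D\eta$ is bounded. The other
two do so by dominated convergence, since \eqref{A2} bounds $\theta_k$
uniformly. Proposition \ref{ST} gives \eqref{limit}.

By \eqref{limit} and Proposition \ref{C1}, the tangent plane $\ell$ of $u$ at
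$0$ satisfies $|D\ell|\le K$ and
$|u-\ell|\le K\rho^{1+\hat\beta}\le\frac12\rho^{1+\beta}$ in $B_\rho$. Hence
$u_k$ is not a counterexample for large $k$.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $\delta_0$ from Lemma \ref{FLAT}, and put $K'=K/(1-\rho^\beta)$. Choose
$0<R\le1\wedge\frac\e2$ with
$(1+K')R^\beta\|\mu\|_{L^p(\Om)}\le\delta_0/2$, and set
\[
M=1+\frac{\|\vp\|_\infty+\|\psi\|_\infty}{R^{1+\beta}}
+\frac2{\delta_0}\big(\|f\|_{L^p(\Om)}+[D\vp]_{\beta_1}+[D\psi]_{\beta_1}\big),
\]
where the norms and H\"older seminorms of the obstacles are taken on
$\Om_{\e/2}$.

Fix $y\in\Gamma$, say $y=0$, and put $r_k=\rho^kR$. Starting from $\ell_0=0$,
we construct affine functions $\ell_k$ such that
\begin{equation}\label{ind}
|u-\ell_k|\le Mr_k^{1+\beta}\ \mbox{ in }B_{r_k},\qquad
|D\ell_k-D\ell_{k-1}|\le KMr_{k-1}^\beta\ \ (k\ge1).
\end{equation}
The case $k=0$ follows from $\vp\le u\le\psi$. Suppose that
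$\ell_0,\dots,\ell_k$ have been found, so that $|D\ell_k|\le K'MR^\beta$.
Write $r=r_k$ and $a=r^{1-\beta}/M\le1$. For $w=u,\vp,\psi$, put
\[
\tilde w(x)=\frac{(w-\ell_k)(rx)}{Mr^{1+\beta}}.
\]
Then $|\tilde u|\le1$, and $\tilde u,\tilde\vp,\tilde\psi$ satisfy \eqref{S}
in $B_1$ with
\[
\tilde F(x,\xi,X)=aF(rx,Mr^\beta\xi,X/a),\quad
\tilde\mu(x)=r\mu(rx),\quad
\tilde h(x)=a(|f|+|D\ell_k|\mu)(rx).
\]
Since $\beta\le\beta_0\wedge\beta_1$, the choice of $R$ and $M$ gives
\begin{align*}
\|\tilde\mu\|_{L^p(B_1)}&\le r^{\beta_0}\|\mu\|_{L^p(\Om)}\le\delta_0,\\
\|\tilde h\|_{L^p(B_1)}&\le r^{\beta_0-\beta}
\big(M^{-1}\|f\|_{L^p(\Om)}+K'R^\beta\|\mu\|_{L^p(\Om)}\big)\le\delta_0,\\
\osc_{B_1}D\tilde\vp+\osc_{B_1}D\tilde\psi&\le
2r^{\beta_1-\beta}M^{-1}\big([D\vp]_{\beta_1}+[D\psi]_{\beta_1}\big)
\le\delta_0.
\end{align*}
Moreover, $\tilde\theta(0,x)\le\theta(0,rx)$ because $a\le1$. If
$\tilde\vp<\tilde u<\tilde\psi$ in $B_{1/2}$, then $B_{r/2}\subset N[u]$, and
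\eqref{A5} yields $\|\tilde\theta(0,\cdot)\|_{L^n(B_{1/2})}\le\delta_0$. So
Lemma \ref{FLAT} applies to $\tilde u$ and provides $\ell$. The function
$\ell_{k+1}(x)=\ell_k(x)+Mr^{1+\beta}\ell(x/r)$ satisfies \eqref{ind}.

By \eqref{ind}, $D\ell_k$ converges to some $b$, with
$|b-D\ell_k|\le K'Mr_k^\beta$ for all $k\ge0$. Also
$|u(0)-\ell_k(0)|\le Mr_k^{1+\beta}$. For $r_{k+1}\le|x|<r_k$ it follows that
\[
|u(x)-u(0)-\langle b,x\rangle|\le(2+K')Mr_k^{1+\beta}\le C|x|^{1+\beta}.
\]
Thus $u$ is differentiable at each $y\in\Gamma$, $|Du(y)|\le K'M$, and $u$
differs from its tangent plane at $y$ by at most $C|\cdot-y|^{1+\beta}$ in
$B_R(y)$.

Let $x,y\in\Gamma$ and $d=|x-y|>0$. If $d<R/2$, the tangent planes at $x$ and
$y$ differ by at most $Cd^{1+\beta}$ on $B_d(x)$, so their slopes differ by
at most $Cd^\beta$. If $d\ge R/2$, the bound on $|Du|$ suffices.
\end{proof}

\subsection{The hypothesis near the coincidence set}

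The following example justifies Remark \ref{rem:KT} and is not used in the
proofs. For fixed data and arbitrarily small $\e$, it gives a solution with
$N_\e[u]=\emptyset$ that is not differentiable in $\Om_\e$.

\begin{exa}\label{ex}
Let $n=4<p$, $\Om=B_1$, $\vp=0$ and $\psi=1$. We use the known function
\[
w(x)=\frac{x_1^2+x_2^2-x_3^2-x_4^2}{|x|};
\]
see \cite{HNY} for homogeneous solutions of this kind. For $x\ne0$, the
bounded matrix $|x|D^2w$ has the eigenvalues $2-w/|x|\ge1$ and
$-2-w/|x|\le-1$. They belong to the directions of rotation in the
$(x_1,x_2)$ and $(x_3,x_4)$ planes. Weighting the positive and negative
eigenspaces suitably, we obtain a measurable $A_0$ with
$I\le A_0\le\Lambda I$ and $\Tr(A_0D^2w)=0$ for $x\neq0$. No $C^1$ function
touches $w$ at $0$ from either side, since $w(se_1)=|s|$ and $w(se_3)=-|s|$.

Choose disjoint caps $D_k=\{x\in B_1\mid\langle x,\nu_k\rangle>1-t_k\}$ with
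$|\nu_k|=1$ and $\frac12>t_k\to0$, and let $z_k=(1-\frac34t_k)\nu_k$. Put
$A=A_0(\cdot-z_k)$ in $D_k\setminus\{z_k\}$ for each $k$, and $A=I$
elsewhere. Let $F(x,\xi,X)=-\Tr(A(x)X)$ and
\[
u_k(x)=\big((\langle x,\nu_k\rangle-1+t_k)^+\big)^2+c_k\zeta_k(x)w(x-z_k),
\]
where $\zeta_k\in C_0^\infty(D_k)$ equals $1$ near $z_k$. For small $c_k>0$
we have $0<u_k<1$ and $-2\Lambda-1\le F[u_k]\le-1$ in
$D_k\setminus\{z_k\}$, and $0<u_k(z_k)<1$. Define $f=F[u_k]$ in $D_k$ for
each $k$, and $f=0$ elsewhere. Then $f$ is bounded and $f\le0$.

Every $u_k$ solves \eqref{eq:1} with these data. Indeed, away from $z_k$ it
is in $W^{2,\infty}_{loc}$ and satisfies the inequalities of Proposition
\ref{EQ} almost everywhere, and at $z_k$ there are no test functions.

Take $\e=t_k/2$. Each point of $N[u_k]=D_k$ lies within $\e$ of $\p\Om$ or of
the coincidence set, so $N_\e[u_k]=\emptyset$. All the hypotheses of
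\cite[Theorem 2.12]{KT}, as stated there, therefore hold for every
$\delta_0$. But $u_k$ is not differentiable at $z_k\in\Om_\e$.
\end{exa}

\end{document}
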